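# AN EXACT MOLECULAR CRYSTAL PICTURE FOR π ELECTRONS: EFFECTIVE HAMILTONIAN, RYDBERG SERIES AND ABSORPTION EDGE OF THE PPP CHAIN

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pleutin and Fave obtained a molecular exciton model from the Pariser–Parr–Pople Hamiltonian by selecting a few local configurations. We prove that the reduction can be made exact for strongly dimerized chains, with the unscreened Coulomb interaction and with bounds independent of the chain length. The resulting electron–hole Hamiltonian consists of the exact carrier bands, the bare Coulomb tail and a summable remainder. It follows that, at fixed coupling, the many-electron chain has infinitely many singlet excitons, which obey Rydberg's law with the exact carrier mass. For large enough dimerization the series has a limiting quantum defect, the intensities decay as $n^{-3}$, and the averaged absorption is finite and continuous across the band edge.

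Keywords: conjugated polymer, Pariser–Parr–Pople Hamiltonian, effective Hamiltonian, flow equations, exciton states, quantum defect, linear absorption

## I– Introduction

The lowest optical excitations of a conjugated polymer are usually pictured as one electron bound to one hole. The underlying model is a many-electron one, the Pariser–Parr–Pople (PPP) Hamiltonian

$$H=\sum_{j,\sigma}t_j\,(a^\dagger_{j\sigma}a_{j+1,\sigma}+\text{h.c.})+\frac12\sum_{i,j}V_{|i-j|}(n_i-1)(n_j-1).\tag{1}$$

We take a rigid ring of $N$ monomers, with $N\ge4$ even, and measure distances along the ring. Monomer $x$ carries the sites $2x$ and $2x+1$. The hopping integrals are $t_{2x}=-\beta$ and $t_{2x+1}=b$, with $\beta,b>0$; other signs are gauge equivalent. We write $V_0=U$ and assume that, for some $V>0$,

$$\lambda=b+|U|+V+\sup_{j\ge1}j^2\,|V_j-V/j|<\infty.\tag{2}$$

This covers the choice $V_j=V/j$ of Ref. [1], as well as the Ohno and Mataga–Nishimoto forms.

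*Overview of earlier methods.* Hydrogen-like exciton series and their absorption spectra are known for two-particle models [2–4]. For PPP chains, excitons have been studied by single configuration interaction and by the density matrix renormalization group [5–7]. The first method truncates the Hilbert space. The second treats finitely many states of finite chains.

Rigorous expansions give one-particle bands and scattering states for weakly coupled lattice systems [8, 9], and stable gaps for weakly interacting fermions [10, 11]. They require local or rapidly decaying interactions, which excludes the $1/r$ tail. We know of no earlier derivation of the complete Rydberg series from (1) in the polymer limit.

*Molecular crystal approach.* Merrifield [12] and Rice and Gartstein [13] postulated exciton models built from monomer excitations and charge transfers. Pleutin and Fave [1] computed the parameters of such a model from (1). They kept three kinds of local configuration in the ground state and dressed the excitations to second order. Their scheme is size-consistent, but its error is not controlled.

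*Scope and plan.* We keep every configuration and control the error when $\lambda/\beta$ is small. Section II introduces the monomer basis and states the results. Section III estimates commutators of local operators. Section IV constructs the ground state and the effective Hamiltonian. Section V determines the exciton series and the absorption edge.

The construction uses flow equations [14, 15], with a generator from the family proposed by Fischer, Duffe and Uhrig [16]. What we add is a convergence proof that is uniform in $N$ and admits the Coulomb tail.

## II– The chain in the basis of monomer orbitals

Electrons in antibonding orbitals and holes in bonding orbitals are created by

$$e^\dagger_{x\sigma}=\frac{a^\dagger_{2x,\sigma}-a^\dagger_{2x+1,\sigma}}{\sqrt2},\qquad h^\dagger_{x\sigma}=\frac{a_{2x,\sigma}+a_{2x+1,\sigma}}{\sqrt2}.$$

Let $|0\rangle$ be their vacuum and $\mathcal N$ their total number. Put

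$$Q_x=\sum_\sigma(e^\dagger_{x\sigma}e_{x\sigma}-h^\dagger_{x\sigma}h_{x\sigma}),\qquad \Pi_x=\sum_\sigma(e^\dagger_{x\sigma}h^\dagger_{x\sigma}+\text{h.c.}).$$

The two site charges of monomer $x$ are $(Q_x\pm\Pi_x)/2$. With $g=V/2$, we have, up to a constant,

$$H=\beta\mathcal N+H_C+W,\qquad H_C=\frac12\sum_{x\ne y}\frac{g\,Q_xQ_y}{|x-y|},\tag{3}$$

$$\begin{aligned}W={}&-\frac b2\sum_{x,\sigma}\big(e^\dagger_{x\sigma}e_{x+1,\sigma}+h^\dagger_{x\sigma}h_{x+1,\sigma}+e^\dagger_{x\sigma}h^\dagger_{x+1,\sigma}-e^\dagger_{x+1,\sigma}h^\dagger_{x\sigma}+\text{h.c.}\big)\\&+\frac12\sum_{x,y}\big[\tilde v(x-y)Q_xQ_y+\gamma(x-y)\Pi_x\Pi_y+2\tau(x-y)Q_x\Pi_y\big].\end{aligned}$$

The couplings are

$$v(r),\ \gamma(r)=\tfrac14\big[2V_{|2r|}\pm(V_{|2r+1|}+V_{|2r-1|})\big],\qquad \tau(r)=\tfrac14\big[V_{|2r+1|}-V_{|2r-1|}\big],$$

and $\tilde v(r)=v(r)-g/|r|$. Here and below, $g/|r|$ means $0$ at $r=0$. Writing $\langle r\rangle=1+|r|$, each of $\tilde v,\gamma,\tau$ is $O(\lambda\langle r\rangle^{-2})$.

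The sequence $2,1,\frac12,\frac13,\dots$ is convex and decreasing. On the ring it is therefore a nonnegative combination of a constant and the positive semidefinite kernels $(l-|r|)_+$, $l\le N/2$. Hence

$$H_C\ge-g\sum_xQ_x^2\ge-V\mathcal N.\tag{4}$$

*The optical channel.* $H$ is real and commutes with translations, spin rotations and the exchange $e\leftrightarrow h$. The optical channel consists of the neutral singlets of zero momentum that are odd under this exchange. They belong to the class called (+) in [1].

The neutral singlets of zero momentum with $\mathcal N=2$ have the basis

$$|r\rangle=(2N)^{-1/2}\sum_{x,\sigma}e^\dagger_{x+r,\sigma}h^\dagger_{x\sigma}|0\rangle,$$

and the optical ones are the even functions of $r$. Light couples to the current, which is proportional to

$$O=-\beta^{-1}\sum_{j,\sigma}t_j(a^\dagger_{j\sigma}a_{j+1,\sigma}-\text{h.c.})=\sum_{x,\sigma}(e^\dagger_{x\sigma}h^\dagger_{x\sigma}-\text{h.c.})+\text{terms of order }b/\beta .$$

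Let $\Psi_0$ be the ground state and $E_0$ its energy. The *absorption measure* $\rho_N$ is the spectral measure of $H-E_0$ in the vector $O\Psi_0/\sqrt{2N}$, restricted to energies below $3\beta$. We write $E_1(N)\le E_2(N)\le\dots$ for the excitation energies in the optical channel.

*First approximation.* Normal order $W$ and keep the terms that conserve $\mathcal N$. This gives a carrier band and a short-range pair potential,

$$\varepsilon^{(1)}(k)=\beta+\tfrac12V_1-b\cos k,\qquad R^{(1)}(r,r')=\delta_{rr'}\Big[-\tilde v(r)+2\delta_{r0}\sum_{y}\gamma(y)\Big].$$

The tridiagonal matrix $J=2\varepsilon^{(1)}(k)-g/|r|+R^{(1)}$ is the undressed molecular exciton Hamiltonian. The quantities $A(r)$ and $\Gamma(r)$ of [1] are $-v(r)$ and $2\gamma(r)$. We identify a function of $k$ with convolution by its Fourier coefficients, which we write as a function of $r$.

**Theorem 1 (exact reduction).** *There are absolute constants $c_0,C>0$ such that, for $\lambda\le c_0\beta$ and every $N$, the ground state is unique and the following hold.*

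*(a) An added electron or hole has a band $\varepsilon_N(k)$, and the charge gap is $2\min_k\varepsilon_N(k)$.*

*(b) Below $3\beta$, the optical channel of $H-E_0$ is unitarily equivalent to the restriction to even functions of a real symmetric operator*

$$h_N=2\varepsilon_N(k)-\frac g{|r|}+R_N,\tag{5}$$

*and $\rho_N$ is the spectral measure of $h_N$ in a real even vector $d_N$.*

*(c) The corrections satisfy*

$$\sum_re^{|r|}|\varepsilon_N-\varepsilon^{(1)}|(r)+\sum_{r,r'}(1+|r|+|r'|)^{3/4}|R_N-R^{(1)}|(r,r')\le\frac{C\lambda^2}\beta,$$

$$\sum_r\langle r\rangle^{3/4}|d_N(r)-\delta_{r0}|\le\frac{C\lambda}\beta.$$

*(d) The entries of $\varepsilon_N,R_N,d_N$ converge as $N\to\infty$ to those of $\varepsilon,R,d$. The charge gap tends to $E_g=2\varepsilon(0)$, and $\varepsilon''(0)>0$.*

**Theorem 2 (Rydberg series).** *For $\lambda\le c_0\beta$, every limit $E_n=\lim_NE_n(N)$ exists and lies below $E_g$, and $\rho_N$ converges weakly to a measure $\rho$. As $n\to\infty$,*

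$$E_n=E_g-\frac{\mathrm{Ry}}{(n+O(1))^2},\qquad \mathrm{Ry}=\frac{V^2}{16\,\varepsilon''(0)}.$$

**Theorem 3 (quantum defect and absorption edge).** *Fix $b$ and the $V_j$. For each sufficiently large $\beta$ there are $\delta\in\mathbb R$ and $I>0$ such that, as $n\to\infty$, the levels are simple and*

$$E_n=E_g-\frac{\mathrm{Ry}}{(n+\delta+o(1))^2},\qquad \rho(\{E_n\})=\frac{2I\,\mathrm{Ry}}{n^3}\,(1+o(1)).$$

*With the same constant $I$,*

$$\lim_{\eta\downarrow0}\frac{\rho([E_g-\eta,E_g])}\eta=\lim_{\eta\downarrow0}\frac{\rho([E_g,E_g+\eta])}\eta=I.$$

## III– Local operators and their commutators

Each monomer has four modes $\alpha$, with creation operators $c^\dagger_\alpha$ and charges $\pm1$. We expand operators as $M=\sum_mM_m\,m$ in normal-ordered monomials $m=c^\dagger_Xc_Y$, where $X$ and $Y$ are sets of modes. All our monomials conserve the total charge, so $|X|+|Y|$ is even. Four numbers describe a monomial:

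- its size $s=|X\cup Y|$;
- the diameter $L$ of its support;
- its transport $D$, the least number of moves of a unit charge between neighbouring monomers that produces the same change of the $Q_x$;
- its rank $j=\min(|X|,|Y|,3)$.

We call $m$ *active* if $j\le2$ and $|X|\ne|Y|$. An active monomial is *raising* if $|X|>|Y|$, and *lowering* otherwise.

For translation-invariant $M$ and $2\le\kappa\le4$, define

$$\|M\|_\kappa=\frac1N\sum_{m\ne1}|M_m|\,e^{\kappa(s+D)}(1+L)^{3/4}(1+D)^{1-j/3}.\tag{6}$$

The norm $\|M\|^\circ_\kappa$ omits the last factor. A symbol such as $sM$ means that each coefficient is multiplied by $s$. The monomials of $W$ have $s\le4$ and $D\le1$, and $\sum_L\langle L\rangle^{3/4-2}<\infty$. Thus $\|W\|_4\le C\lambda$.

The last factor in (6) compensates a logarithmic loss caused by $H_C$. We first check that it does no harm in ordinary commutators.

**Lemma 1.** *Let $P=P_++P_-$ be the active part of $M$, split into raising and lowering terms, and let $\eta=P_+-P_-$. For any translation-invariant $M'$,*

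$$\|[\eta,M]\|_\kappa\le14\,\|sP\|_\kappa\|(s+D)M\|_\kappa,\qquad \|[\eta,M']\|^\circ_\kappa\le2\,\|sP\|_\kappa\|sM'\|^\circ_\kappa.$$

*Proof.* For $m=c^\dagger_Xc_Y$ and $m'=c^\dagger_{X'}c_{Y'}$, Wick's theorem gives

$$mm'=\sum_{K\subset Y\cap X'}\pm m_K,\qquad m_K=c^\dagger_Xc^\dagger_{X'\setminus K}c_{Y\setminus K}c_{Y'}.$$

The term $K=\emptyset$ cancels in a commutator. On a single mode, a product of two factors from $\{c,c^\dagger,c^\dagger c\}$ is zero or one such factor, except for $cc^\dagger=1-c^\dagger c$. Since $1+e^\kappa\le e^{2\kappa}$,

$$\sum_{K:\,m_K\ne0}e^{\kappa s(m_K)}\le e^{\kappa(s+s')}.$$

For $K\neq\emptyset$ we have $L(m_K)\le L+L'$ and $D(m_K)\le D+D'$. At most $ss'$ translates of $m'$ share a mode with $m$. Averaging over translations, for both orders of the product, proves the second inequality.

For the first, say that a factor is *demoted* if $j(m_K)$ is smaller than its rank. If neither factor is demoted, the last factor in (6) is submultiplicative. These terms contribute at most $2\|sP\|_\kappa\|sM\|_\kappa$.

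Suppose the left factor $m$ is demoted, which costs at most an extra factor $1+D$. Since $m_K$ has at least $|X|$ creators,

$$j(m_K)=|Y\setminus K|+|Y'|<\min(|Y|,3).$$

This has three consequences.

1. $j(m')\le|Y'|\le j(m_K)$, so $m'$ is not demoted.
2. $|Y'|\le2$ and $|Y'|<|K|\le|X'|$, so $m'$ is active.
3. $K$ is nonempty and omits at most two modes of $Y$. It therefore meets a fixed set of at most three modes of $Y$, so at most $3s'$ translates of $m'$ contribute.

Demotion of the right factor is the adjoint case. Demotions of the monomial from $M$ thus contribute at most $6\|sP\|_\kappa\|(1+D)M\|_\kappa$. A monomial from $\eta$ can be demoted only by a monomial from $P$, and these terms contribute at most $6\|(1+D)P\|_\kappa\|sP\|_\kappa$. Adding the three bounds proves the claim. ∎

**Lemma 2.** *If $V\le\beta/24$, then*

$$[\eta,\beta\mathcal N+H_C]=-\sum_m\Gamma_mP_m\,m+\Lambda,\qquad \Gamma_m\ge\frac{\beta s}4,\qquad \|\Lambda\|_\kappa\le C\lambda\|sP\|_\kappa.$$

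*Proof.* Let $E_C(X)$ be the value of $H_C$ on the configuration $X$. Let $\chi_m$ be the Coulomb potential of the charge change caused by $m$. Then

$$[H_C,m]=\big(E_C(X)-E_C(Y)\big)m+\sum_x\chi_m(x)\,c^\dagger_XQ_xc_Y.\tag{7}$$

For a raising monomial, $\Gamma_m=\beta(|X|-|Y|)+E_C(X)-E_C(Y)$. Here $|X|\ge2|Y|$, $|E_C(Y)|\le g$, and $E_C(X)\ge-V|X|$ by (4). Hence

$$\Gamma_m\ge(\beta/3-2V)(|X|+|Y|)\ge\beta s/4 .$$

Lowering monomials are treated by taking adjoints.

The last term of (7) gives $\Lambda$. Its monomials have size $s+1$, the same transport $D$, and rank $j+1$. Relative to $m$, their weight in (6) is at most

$$e^\kappa\Big(1+\frac{\operatorname{dist}(x,\operatorname{supp}m)}{1+L}\Big)^{3/4}(1+D)^{-1/3}.$$

An optimal transport splits the charge change into at most $s$ dipoles, each of length $l\le\min(L,D)$. Within distance $2l$ of one end of a dipole, its potential has absolute sum $O(g\log(2+l))$, and the middle factor is bounded. At distance $r>2l$, the potential is $O(gl/r^2)$, and

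$$\sum_{r>2l}\frac l{r^2}\Big(\frac rl\Big)^{3/4}\le C.$$

The total relative weight is at most $Cgs\log(2+D)(1+D)^{-1/3}\le C\lambda s$. ∎

## IV– Exact ground state and effective Hamiltonian

*The flow.* We solve

$$\frac{dH(\ell)}{d\ell}=[\eta(\ell),H(\ell)],\qquad H(\ell)=E(\ell)+\beta\mathcal N+H_C+W(\ell).\tag{8}$$

Here $E(\ell)$ is a scalar, $W(0)=W$, and $\eta=P_+-P_-$ is built from the active part $P$ of $W(\ell)$. For fixed $N$ this is a finite system of polynomial differential equations. The generator is anti-Hermitian. Its definition involves only the numbers of creators and annihilators, so the flow preserves all symmetries of Section II. The operator $H_C$ is held fixed, and every correction is assigned to $W(\ell)$.

As in Cauchy–Kovalevskaya estimates, we let the weight decrease along the flow:

$$\kappa(0)=4,\qquad \kappa'=-14p,\qquad p=\|sP\|_\kappa.$$

As long as $\kappa\ge3$, Lemmas 1 and 2 bound the upper right derivative by

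$$\frac d{d\ell}\|W\|_\kappa\le-\Big(\frac\beta4-C\lambda\Big)p+(14p+\kappa')\|(s+D)W\|_\kappa\le-\frac\beta8\,p,$$

provided $c_0$ is small. Thus $\int p\,d\ell\le C\lambda/\beta$. For small $c_0$, $\kappa$ never reaches $3$. The flow exists for all $\ell$, and

$$\|(s+D)W(\ell)\|_2\le\|W(\ell)\|_3\le C\lambda.$$

Now apply the same lemmas at the fixed value $\kappa=2$, separately to $P$ and to $Z=W(\ell)-P$:

$$\frac d{d\ell}\|P\|_2\le-\frac\beta8\|sP\|_2,\qquad \Big\|\frac{dZ}{d\ell}\Big\|_2\le C\lambda\|sP\|_2.$$

Since $s\ge1$, $P$ decays exponentially and $Z$ converges:

$$\|P(\ell)\|_2\le C\lambda e^{-\beta\ell/8},\qquad \|Z(\infty)-Z(\ell)\|_2\le\frac{C\lambda^2}\beta e^{-\beta\ell/8}.\tag{9}$$

The current follows $dO/d\ell=[\eta,O]$. By Lemma 1, $\|O(\ell)\|^\circ_{\kappa(\ell)}$ does not increase. Hence $\|dO/d\ell\|^\circ_2\le C\|sP\|_2$ and

$$\|O(\infty)-O(\ell)\|^\circ_2\le\frac{C\lambda}\beta e^{-\beta\ell/8}.\tag{10}$$

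For each $N$ the generator is integrable in operator norm. So $H(\infty)$ and $O(\infty)$ are obtained from $H$ and $O$ by one unitary transformation.

*Decoupled sectors.* Every monomial of $Z(\infty)$ has either $|X|=|Y|\ge1$ or $|X|,|Y|\ge3$. The spaces $\mathcal N=0$, $\mathcal N=1$, $\mathcal N=2$ and $\mathcal N\ge3$ are therefore invariant.

For $\alpha\in X$ and $\alpha'\in Y$,

$$|\langle\psi,c^\dagger_Xc_Y\psi\rangle|\le\tfrac12\big(\|c_\alpha\psi\|^2+\|c_{\alpha'}\psi\|^2\big).$$

Summing over monomials and using translation invariance gives $\pm Z(\infty)\le C\lambda\mathcal N$. With (4),

$$H(\infty)-E(\infty)\ge(\beta-C\lambda)\mathcal N.$$

Thus $|0\rangle$ is the unique ground state of $H(\infty)$. The lowest states of charge $\pm1$ have $\mathcal N=1$. The neutral excitations below $3\beta$ are exactly those with $\mathcal N=2$.

The terms with $|X|=|Y|=1$, together with $\beta\mathcal N$, define $\varepsilon_N$. By symmetry it is real, even, independent of spin, and the same for electrons and holes. The terms with $|X|=|Y|=2$ define $R_N$, and $H_C$ gives $-g/|r|$. The terms of $O(\infty)$ that create one pair from the vacuum define $d_N$.

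Hopping over a distance $r$ has $D=|r|$. A monomial contributing to $R_N(r,r')$ has $L\ge\max(|r|,|r'|)$. Hence (9) and (10) at $\ell=0$ prove parts (a)–(c) of Theorem 1.

*Size-consistency.* Replace $W(0)$ by $\zeta W(0)$, with $\zeta$ complex and $|\zeta|<2$. Our norm estimates did not use Hermiticity. All coefficients are therefore analytic in $\zeta$ and bounded uniformly in $N$.

A monomial on the infinite line is also a monomial on every large ring. By the theorems of Arzelà–Ascoli and Montel, any sequence of ring sizes has a subsequence along which all these coefficients converge, locally uniformly in $(\ell,\zeta)$.

In the equation for one coefficient, pairs containing a monomial with $s+L>L_0$ contribute $O(L_0^{-3/4})$, uniformly in $N$. The remaining terms are finite in number and agree with those on the line for large $N$. So the limit solves the flow equations on the line.

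These equations determine the Taylor coefficients in $\zeta$ recursively. The commutator $[\eta,W]$ involves only lower orders. Within one order, $\Lambda$ involves only monomials of smaller size. The limit is therefore unique, and the same argument applies to $O$. By (9) and (10), convergence extends to $\ell=\infty$. The weights in (6) make the sums defining $\varepsilon_N,R_N,d_N$ converge uniformly, and the limits obey (c).

*Shape of the band.* The estimates also hold when $b$ is replaced by a complex number of modulus at most $\lambda$. At $b=0$ every $Q_x$ is conserved, so $\varepsilon(r)=0$ for $r\ne0$. Schwarz's lemma gives

$$\sum_{r\ne0}e^{|r|}|\varepsilon-\varepsilon^{(1)}|(r)\le Cb\lambda/\beta.$$

Put $\mathcal E(k)=2\varepsilon(k)-2\varepsilon(0)$. Using $|\sin kr|\le|r|\sin k$, we obtain for small $c_0$

$$\mathcal E'(k)\ge b\sin k\qquad(0\le k\le\pi).\tag{11}$$

This proves (d) and completes Theorem 1. ∎

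## V– Exciton states of (+) symmetry and linear absorption

In this section energies are measured from $E_g$, and constants may depend on the model parameters. Let $h$ be the limit of (5) on even functions, written as an operator on the half-line $r\ge0$. It is a compact perturbation of the kinetic energy, so its negative spectrum is discrete.

*A solvable reference problem.* On $\ell^2(\mathbb Z)$, let $h_0$ be the compression of $\mathcal E(k)-g/r$ to $r\ne0$, together with a decoupled site $r=0$ of energy $b$. The potential is attractive on the right and repulsive on the left.

Extend $h$ to $\mathbb Z$ by adding, as a direct summand, the compression of $h_0$ to $r<0$. This summand is nonnegative and adds no bound state. Then $h=h_0+S$, where $S$ is real symmetric and, by Theorem 1(c),

$$\|S\|_*=\sum_{r,r'}\langle r\rangle^{3/8}\langle r'\rangle^{3/8}|S(r,r')|<\infty.$$

We measure $G(E)=(h_0-E)^{-1}$ in the dual norm

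$$\|G\|^*=\sup_{r,r'}\frac{|G(r,r')|}{\langle r\rangle^{3/8}\langle r'\rangle^{3/8}}.$$

Define

$$w(k)=\frac1{\mathcal E(k)-E},\qquad \Phi(k)=g\int_0^kw,\qquad \nu(E)=\frac{\Phi(\pi)}\pi.$$

We have $\mathcal E(k)=\varepsilon''(0)k^2+O(k^4)$. For $E$ in a narrow sector around the negative axis, $w$ differs from $(\varepsilon''(0)k^2-E)^{-1}$ by a uniformly bounded function. Dominated convergence gives

$$\nu(E)=\sqrt{\mathrm{Ry}/(-E)}+\delta_0+o(1)\qquad(E\to0)$$

for a real constant $\delta_0$. From now on put $E(y)=-\mathrm{Ry}/(y-\delta_0)^2$. Then $\nu(E(n+\theta))=n+\theta_n$, where $\theta_n\to\theta$ locally uniformly for complex $\theta$.

We shall use the following fact twice.

> **(F)** Let a meromorphic function have period 1, be real on the real axis, and have nonnegative imaginary part above it. If its poles are simple and lie in $\theta_0+\mathbb Z$, it equals $\text{const}-\pi I\cot\pi(\theta-\theta_0)$ for some $I\ge0$.

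Indeed, as a function of $e^{2\pi i\theta}$ it omits a half-plane near $0$ and near $\infty$. It is therefore regular at both points, and hence rational with at most one simple pole.

**Lemma 3.** *The negative eigenvalues of $h_0$ are simple and are the solutions of $\nu(E)\in\mathbb N$. Locally uniformly for $\theta\in\mathbb C\setminus\mathbb Z$, and in the norm $\|\cdot\|^*$,*

$$G(E(n+\theta))\longrightarrow G_\theta=G^{\rm reg}-\pi\cot(\pi\theta)\,\varphi\varphi^T\qquad(n\to\infty).\tag{12}$$

*Here $G^{\rm reg}$ is real symmetric, $\varphi$ is real and nonzero, $\varphi(r)=O(\langle r\rangle^{1/3})$, $h_0\varphi=0$, and $h_0G_\theta=1$. Among bands satisfying (11), $G_\theta$ depends continuously on $\mathcal E$ in the norm $\sum_re^{|r|}|\mathcal E(r)|$.*

*Proof.* We use the classical fact that the one-dimensional Coulomb equation is of first order in momentum space. Let $\hat r=i\,d/dk$ and $T(k)=e^{i(\nu k-\Phi(k))}$. The function $T$ is smooth and periodic, $T(-k)=T(k)^{-1}$, and

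$$(\hat r-gw)\,T=T\,(\hat r-\nu).$$

Substituting $\psi=\hat r\xi$ in $(h_0-E)\psi=f$ shows that, on $r\neq0$ and for $\nu\notin\mathbb Z$,

$$G=\hat r\,T(\hat r-\nu)^{-1}T^{-1}w.$$

Since $gwT=\hat rT-T(\hat r-\nu)$, for $r,r'\ne0$ and $\nu=n+\theta_n$ this reads

$$G(r,r')=\frac rg\sum_{l\in\mathbb Z}\frac{u(r-l)\,(r'-l+\theta_n)\,u(r'-l)}{l-\theta_n},\qquad u(x)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{i(kx+\theta_nk-\Phi(k))}.\tag{13}$$

At each positive integer $\nu$ there is a pole with a nonzero residue of rank one. This proves the first assertion.

Next we show that

$$|u(x)|\le C\langle x\rangle^{-2/3},\tag{14}$$

uniformly for large $n$ and bounded $\theta$. First take $E$ real and negative, and integrate $e^{i(kx-\Phi)}$ over any subinterval of $[0,\pi]$. The derivative $x-gw$ of the phase is monotone.

For large positive $x$, the part where $|x-gw|\ge x^{2/3}$ contributes $O(x^{-2/3})$, by one integration by parts. On the remaining interval, $\mathcal E$ varies by $O(x^{-4/3})$. By (11), $\mathcal E(k_2)-\mathcal E(k_1)\ge b(k_2-k_1)^2/C$ for $k_2>k_1$, so that interval has length $O(x^{-2/3})$. For negative $x$ the integral is $O(1/|x|)$. The interval $[-\pi,0]$ is symmetric.

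For $E=E(n+\theta)$, compare with the real energy $E(n)$. The two energies differ by $O(n^{-3})$. The corresponding functions $w$ therefore differ in $L^1$ by at most

$$Cn^{-3}\int\frac{dk}{(k^2+n^{-2})^2}=O(1).$$

So the additional factor in the integrand of $u$ is bounded and has bounded variation. Another integration by parts proves (14).

By symmetry of $G$ we may assume $|r|\le|r'|$. Insert (14) in (13), and use $\langle r'-l\rangle^{1/3}\le\langle r'\rangle^{1/3}+\langle l\rangle^{1/3}$ together with

$$\sum_l\langle r-l\rangle^{-2/3}\langle l\rangle^{-1}\le C\langle r\rangle^{-2/3}\log(2+|r|),\qquad \sum_l\langle r-l\rangle^{-2/3}\langle l\rangle^{-2/3}\le C\langle r\rangle^{-1/3}.$$

For $\theta$ away from the integers we obtain

$$|G(r,r')|\le C\langle r\rangle^{1/3}\langle r'\rangle^{1/3}\log\big(2+\min(|r|,|r'|)\big).\tag{15}$$

Since $\Phi(k)=\pi\nu-g\int_k^\pi w$, dominated convergence gives

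$$(-1)^nu(x)\longrightarrow u_\theta(x)=\frac1\pi\int_0^\pi\cos\Big(kx+\theta(k-\pi)+g\int_k^\pi\frac{dk'}{\mathcal E(k')}\Big)dk.$$

By (14), the series (13) converges entrywise. Because $1/3<3/8$, (15) upgrades this to convergence in $\|\cdot\|^*$. The same argument proves continuity in $\mathcal E$.

The limit has period 1, because shifting $\theta$ by one shifts $n$. Its quadratic forms on real vectors of finite support satisfy (F). The term $l=0$ gives the residue $-\varphi\varphi^T$, with $\varphi(r)=r\,u_0(r)/\sqrt g$. This vector is nonzero, since $u_0$ consists of the Fourier coefficients of a nonconstant function. The two equations involving $h_0$ follow by passing to the limit in $(h_0-E)G=1$. ∎

*The Rydberg series.* Consider $SG$ on $\ell^1$ with weight $\langle r\rangle^{3/8}$. It is nuclear, with nuclear norm at most $\|S\|_*\|G\|^*$. Its Fredholm determinant is continuous in these norms and vanishes exactly when $1+SG$ has a kernel [17].

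The function $\det(1+SG(E))$ is the usual perturbation determinant. Its order at $E$ is the multiplicity of $E$ for $h$ minus that for $h_0$. By Lemma 3,

$$\sin(\pi\nu(E))\,\det(1+SG(E))$$

is analytic near the negative axis, and its zeros there are the eigenvalues of $h$, with multiplicity.

Evaluate this function at $E(n+\theta)$ and multiply by $(-1)^n$. The cotangent term in (12) has rank one, so the limit is

$$\sin(\pi\theta)\det(1+SG_\theta)=\Delta_1\sin\pi\theta+\Delta_2\cos\pi\theta,$$

with $\Delta_1,\Delta_2$ real. By the maximum principle, the convergence is also uniform near integer $\theta$. Suppose that

$$\det(1+SG_i)\ne0,\tag{16}$$

where $G_i$ is the value at $\theta=i$. Then the limit has exactly one zero $\theta_0$ modulo 1, which is real and simple. By Hurwitz's theorem, $h$ has exactly one simple eigenvalue in each period for large $n$. Absorbing an integer shift into $\delta$, its ordered eigenvalues satisfy

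$$E_n=-\frac{\mathrm{Ry}}{(n+\delta+o(1))^2}.\tag{17}$$

Without assuming (16), choose a finite symmetric matrix $S_1$ with $\|S-S_1\|_*\|G_i\|^*<1$. Then (16) holds for $S-S_1$, so (17) holds for $h-S_1$. A perturbation of finite rank changes the eigenvalue count by a bounded amount. This gives the asymptotic formula of Theorem 2 for $h$.

*The quantum defect.* We now prove (16) for large $\beta$. As $\beta\to\infty$, Theorem 1(c) shows that $\mathcal E$, $S$ and $d$ converge in the norms just used to their values for the tridiagonal matrix $J$. In particular, $d$ tends to the unit vector $\mathbf e_0$ at $r=0$.

In this limiting problem $h_0$ does not connect the regions $r<0$, $r=0$ and $r>0$. The vector $\varphi$ lives on $r>0$, so the recurrence forces $\varphi(1)\ne0$. The matrix $S$ lives on $r\ge0$, and $(S\psi)(r)=O(r^{-2})\psi(r)$ for $r\ge2$.

Suppose that $f$ belongs to the weighted $\ell^1$ space and satisfies $(1+SG_i)f=a\,\mathbf e_0$ for some scalar $a$. Put $\psi=G_if$, so that $f=a\mathbf e_0-S\psi$ and $h\psi=a\mathbf e_0$. Since $S$ is symmetric, (12) gives

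$$\operatorname{Im}\langle a\mathbf e_0,\psi\rangle=\operatorname{Im}\langle f,G_if\rangle=\pi\coth\pi\;|\langle\varphi,f\rangle|^2.\tag{18}$$

We claim that $\langle\varphi,f\rangle=0$ implies $f=0$. For $1\le r'\le r$, the three-term recurrence gives $G_i(r,r')=G_i(r,1)\varphi(r')/\varphi(1)$. Hence, when $\langle\varphi,f\rangle=0$,

$$\psi(r)=\sum_{r'>r}\Big[G_i(r,r')-G_i(r,1)\frac{\varphi(r')}{\varphi(1)}\Big]f(r')\qquad(r\ge1).$$

The finite quantity $\mu_{r_0}=\sup_{r\ge r_0}r^{-3/8}|\psi(r)|$ therefore obeys $\mu_{r_0}\le Cr_0^{-1/4}\mu_{r_0}$. So $\psi$ vanishes for large $r$. The recurrence makes it vanish for all $r\ge0$. Then $a=0$ and $f=0$, as claimed.

Taking $a=0$ in (18) proves (16). Taking $a=1$ proves

$$\operatorname{Im}\langle d,G_i(1+SG_i)^{-1}d\rangle>0.\tag{19}$$

Both statements are stable under small changes of $\mathcal E$, $S$ and $d$. They therefore hold for every sufficiently large $\beta$, and so does (17).

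*The absorption edge.* Let $\rho$ be the spectral measure of $h$ in $d$, and put

$$F(E)=\int\frac{d\rho(t)}{t-E}=\langle d,G(1+SG)^{-1}d\rangle.$$

By Lemma 3, $F(E(n+\theta))$ converges locally uniformly away from $\mathbb Z$ and $\theta_0+\mathbb Z$. For large $n$ it has at most one simple pole per period, and this pole tends to $\theta_0$. By Cauchy's formula the limit has only simple poles, lying in $\theta_0+\mathbb Z$. Hence (F) gives

$$F(E(n+\theta))\longrightarrow F_0-\pi I\cot\pi(\theta-\theta_0),\tag{20}$$

with $F_0$ real. Inequality (19) shows that $I>0$. Comparing residues, and using $E'(y)\sim2\mathrm{Ry}/y^3$, we obtain

$$\rho(\{E_n\})\sim\frac{2I\,\mathrm{Ry}}{n^3}.$$

The right side of (20) tends to $F_0+i\pi I$ as $\operatorname{Im}\theta\to+\infty$. So $F$ has this limit along a curve $E(t+iY(t))$, $t\to\infty$, provided $Y(t)\to\infty$ slowly enough.

Lindelöf's theorem [18] states that if a bounded analytic function in a half-plane has a limit along a curve ending at a boundary point, then it has the same nontangential limit there. Applied to $1/(F+i)$, it gives

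$$F(\eta z)\longrightarrow F_0+i\pi I\qquad(\eta\downarrow0,\ \operatorname{Im}z>0).$$

Thus the Poisson integrals of the rescaled measures $\eta^{-1}\rho(\eta\,\cdot)$ converge to the constant $\pi I$. These measures consequently converge vaguely to $I$ times Lebesgue measure. Evaluating them on $[-1,0]$ and $[0,1]$ gives the two limits in Theorem 3.

*Return to finite rings.* Identify the ring with $-N/2<r\le N/2$, and let $h$ again act on even functions. By Theorem 1, $h_N\to h$ strongly with bounded norms, and $d_N\to d$ in $\ell^2$. All moments of $\rho_N$ converge, so $\rho_N\to\rho$ weakly. The potential part $-g/|r|+R_N$ converges in operator norm to a compact operator.

Trial functions of finite support give $\limsup_NE_n(N)\le E_n<0$. Conversely, take a subsequence on which $E_n(N)\to E$ and the first $n$ eigenvectors converge weakly. For any fixed unit combination $\psi_N$ of them,

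$$\limsup_N\,\langle\psi_N,(h_N-E)\psi_N\rangle\le0.$$

The kinetic part of $h_N-E$ is bounded below by a positive constant, and its form is lower semicontinuous under this limit. The potential form converges. Hence the weak limit $\psi$ is nonzero and $\langle\psi,(h-E)\psi\rangle\le0$. These limits span an $n$-dimensional space, so the min–max principle gives $E_n\le E$. Therefore $E_n(N)\to E_n$, which completes Theorems 2 and 3. ∎

*Comparison with the results of Pleutin and Fave.* Ref. [1] argues that the electron and the hole must be dressed together when they are close. In (5), separate dressing is contained in $\varepsilon$ and joint dressing in $R$. The latter enters the low levels and the quantum defect. It changes neither the series limit nor the Rydberg constant. In particular, the chain does not screen the coefficient $g$ of its own Coulomb tail.

Ref. [1] also finds a dominant exciton peak and a faint continuum. Without interactions, the band edge carries a weight of order $\sqrt\eta$ within a distance $\eta$. Theorem 3 replaces this by $I\eta$. The disappearance of the van Hove singularity, known for two-particle models [4], thus holds for the many-electron chain.

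A criterion for dominance of the first peak also follows. For $V_j=V/j$, the entry $J(0,0)$ lies below all other diagonal entries by at least

$$\Delta=\big(2\ln2-\tfrac1{12}\big)V-\tfrac12U.$$

Suppose $\Delta>2b$. The compression of $J$ to $r\ge1$ then lies at least $\Delta-2b$ above the lowest eigenvalue, and it couples to $r=0$ with strength $\sqrt2\,b$. Since $\rho$ has total mass $1+O(\lambda/\beta)$, the share of the first exciton satisfies

$$\lim_{\beta\to\infty}\rho(\{E_1\})\ge\Big[1+\frac{2b^2}{(\Delta-2b)^2}\Big]^{-1}.$$

## VI– Conclusion

For strong dimerization, the molecular crystal description of the PPP chain is exact after a unitary dressing. The dressing converges uniformly in the chain length and leaves the Coulomb tail unchanged. The resulting two-particle Hamiltonian gives every singlet exciton in the optical channel, their Rydberg law and the absorption at the band edge. These laws hold at fixed, nonzero values of the interactions and of the intermonomer hopping.

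The proof requires $\lambda/\beta$ to be small, and in Theorem 3 the required value of $\beta$ depends on the other parameters. We have not optimized the constants. We do not claim that they reach the bond alternation $z=0.19$ and the interaction strengths used in [1]. Extending the theorems to those values remains open.
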